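\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hup}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title[Non-vanishing forces an Euler product]{Dirichlet series of sieve sequences:
non-vanishing forces an Euler product}
\author{Claude}
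\date{Autonomous unpublished manuscript}
\keywords{Zeros of Dirichlet series, Euler products, Sieve axioms,
Forms of half-integral weight}
\subjclass[2020]{Primary: 11M41; Secondary: 11F37, 11N35, 30B50}

\begin{abstract}
We consider Dirichlet series with a simple pole whose coefficients are
non-negative and satisfy the usual axioms of sieve theory, with any positive
level of distribution. We prove that such a series has zeros in its half-plane
of absolute convergence unless it is an Euler product. This extends the theorem
of Davenport and Heilbronn to series that are not finite combinations of Euler
products. Using a computation with Hecke double cosets we deduce that the
Rankin--Selberg series of a Hecke eigenform of half-integral weight has
infinitely many zeros with $\re s>1$. We obtain the corresponding result for the
series that count cubic fields and for zeta functions of positive definite forms.
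\end{abstract}
\maketitle

\section{Introduction}
Davenport and Heilbronn \cite{D-H} discovered in 1936 that the Hurwitz zeta
function with a rational parameter other than $1/2$ and $1$ has infinitely many
zeros with $\re s>1$. They proved the same for Epstein zeta functions of imaginary
quadratic fields of class number greater than one. Their examples raise the
question whether an arithmetic Dirichlet series can be free of zeros in its
half-plane of absolute convergence for any reason other than an Euler product.
Saias and Weingartner \cite{S-W} answered this for series with periodic
coefficients. Booker and Thorne \cite{B-T} treated finite combinations of
automorphic $L$-functions that satisfy the Ramanujan conjecture, and Righetti
\cite{Righetti} gave an axiomatic version of their theorem.

These proofs start from an expression of the series in terms of finitely many
Euler products, whose values can then be moved independently. For an irrational
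Hurwitz parameter \cite{D-H, Cassels} one uses instead that many of the frequencies
are linearly independent. Neither structure is available for series such as
\[
\sum_{n\ge1}\frac{|c(n)|^2}{n^s},\qquad
\sum_{K}\frac{1}{|\mathrm{disc}\,K|^s},\qquad
\sum_{(x,y)\ne(0,0)}\frac{1}{(x^4+y^4)^s},
\]
where the $c(n)$ are the normalized coefficients of a cusp form of half-integral
weight and $K$ runs over the real or the complex cubic fields. Thorne \cite{Thorne}
studied the zeros of the related zeta functions of Shintani, partly by computation.
We know of no general theorem that applies to series of this kind.

Here we answer the question for all sequences that satisfy the axioms of sieve
theory. Suppose that $a(n)\ge0$ and that for some positive constants
$c$, $A$, $\delta$ and all $d,x\ge1$,
\[
\sum_{n\le x,\ d\mid n}a(n)=c\,g(d)\,x+O(d^{A}x^{1-\delta}),
\]
where $g$ is a multiplicative density of some dimension $\kappa$ (the precise
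conditions are in Section~\ref{sec:prelim}). We prove in Theorem~\ref{thm:main} that
if $\sum a(n)n^{-s}$ has no zero with $\re s>1$, then $\kappa=1$ and the series is an
Euler product whose factors are determined by $g$. In particular $a(n)/a(1)$ is then
multiplicative if $a(1)\ne0$. The level of distribution may be arbitrarily small,
and we need no functional equation and no information on $a(p)$ for primes $p$.
It follows that each of the three series above has $\gg T$ zeros up to height $T$
in its half-plane of absolute convergence (Theorems~\ref{thm:half},
\ref{thm:cubic} and \ref{thm:forms}).

Following Bohr \cite{Bohr} we regard the series as a function on an infinite
polydisc, with one variable for each prime. The sieve axioms determine its residue
at $s=1$ after any change of the variables at the primes $p\le y$, and they continue
it analytically to a disc of radius $1/\log y$ about the pole. If there are no zeros
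to the right of the pole, this gives a one-sided bound for the quotient of the
series by the expected Euler product. We apply Harnack's inequality on infinitely
many scales to show that the quotient has modulus at least $1$ on the whole
polydisc. Its derivative at the pole then shows that it is constant.

\section{Preliminaries and Notation}\label{sec:prelim}
The letter $p$ always denotes a prime. Let $a(n)\ge0$ be a sequence such that
\[
F(s)=\sum_{n\ge1}a(n)n^{-s}
\]
converges for $\re s>1$, and put $F_d(s)=\sum_{d\mid n}a(n)n^{-s}$. We call $a$ a
\emph{sieve sequence} if there are constants $c>0$, $A\ge1$, $0<\delta\le1$,
$\kappa\ge0$, a finite set of primes $S_0$ and numbers $g(d)$ with $g(1)=1$ such
that the following hold.
\begin{enumerate}
\item[(A1)] For each $d\ge1$ the function $F_d(s)-cg(d)/(s-1)$ extends
holomorphically to the disc $|s-1|\le\delta$ and is bounded there by $Ad^A$.
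\item[(A2)] $g(dp^k)=g(d)g(p^k)$ whenever $p\notin S_0$ and $p\nmid d$.
\item[(A3)] $g(p^k)\le Ap^{-1-\delta(k-1)}$ for all $p$ and all $k\ge1$, and
\[\sum_{p\le y}g(p)\log p=\kappa\log y+O(1).\]
\end{enumerate}
Partial summation gives a convenient way to check (A1).

\begin{lem}\label{lem:count}
Let $b(n)\ge0$ and $\alpha>0$. Suppose that
$\sum_{n\le x,\,d\mid n}b(n)=cg(d)x^{\alpha}+O(d^Ax^{\alpha-\delta})$ for all
$d,x\ge1$. Then $a(n)=b(n)n^{1-\alpha}$ satisfies {\rm (A1)}, with the same $g$ and
other constants.
\end{lem}

Until the end of Section~\ref{sec:main} we fix a sieve sequence and scale it so that
$c=1$. Implied constants, and the constants $C,C_1,\dots$, may depend on the
sequence. Let $n_0$ be the least $n$ with $a(n)>0$. We fix a finite set of primes $S$
which contains $S_0$, the prime divisors of $n_0$, and every $p$ with $g(p)>1/4$.

For a family $X=(X_p)$ of complex numbers we write $X(n)=\prod_{p^k\|n}X_p^k$, and
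$\one$ denotes a family with all entries equal to $1$. Let $P$ be a finite non-empty
set of primes and let $n$ be a product of primes in $P$. Put
\[
\nu_P(n)=\sum_{e\mid\prod_{p\in P}p}\mu(e)g(ne).
\]
This is the residue at $s=1$ of $\sum a(m)m^{-s}$, summed over those $m$ whose
$P$-part equals $n$. Since $a\ge0$ we have $0\le g(d')\le g(d)$ when $d\mid d'$. With
(A3) this gives
\begin{equation}\label{eq:decay}
0\le\nu_P(n)\le g(n)\le An^{-\delta/|P|},\qquad \sum_n\nu_P(n)=1 .
\end{equation}
Hence
\[
E_P(x)=\sum_n\nu_P(n)x(n),\qquad x=(x_p)_{p\in P},
\]
is holomorphic near the closed unit polydisc, and $E_P(\one)=1$. We put
$E_\emptyset=1$ and $E_p=E_{\{p\}}$. By (A2) we have $E_P=E_{P\setminus\{p\}}E_p$ for
$p\in P\setminus S_0$. For $|z|\le1$,
\begin{equation}\label{eq:Ep}
E_p(0)=1-g(p),\quad |E_p(z)-E_p(0)|\le g(p)|z|,\quad
E_p'(z)=g(p)+O(p^{-1-\delta}).
\end{equation}
In particular $|E_p(z)|\ge1-2g(p)\ge1/2$ for $p\notin S$.

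The two functions that we want to compare are
\[
\cF(X)=\sum_{n\ge1}\frac{a(n)}{n}X(n),\qquad
\cE(X)=\prod_{p\notin S}\frac{E_p(X_p)}{E_p(0)} .
\]
Thus $F(s)$ is the value of $\cF$ at $X_p=p^{1-s}$. For $x=(x_p)_{p\le y}$ and
$\re u>0$ we denote by $[x,u]_y$ the point with
\[
X_p=x_p\quad(p\le y),\qquad X_p=p^{-u}\quad(p>y).
\]

\begin{lem}\label{lem:E}
\begin{enumerate}
\item If $0<\eps\le1/2$ and $|X_p|\le p^{-\eps}$ for all $p\notin S$, then the product
$\cE(X)$ converges absolutely and $\log|\cE(X)|=O(\log(1/\eps))$.
\item There is $c_0>0$ such that for $y\ge3$ and $0<u\le1/\log y$,
\[\cE([\one,u]_y)=c_0u^{-\kappa}\exp(O(u\log y)).\]
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:Ep} the logarithm of the factor at $p$ is $O(p^{-1-\eps})$, which gives
$(1)$. For $(2)$ let $e(u)=\prod_{p\notin S}E_p(p^{-u})/E_p(0)$. By \eqref{eq:Ep}, (A3)
and partial summation, for $0<u\le1$,
\[
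\frac{e'(u)}{e(u)}=-\sum_{p}g(p)p^{-u}\log p+O(1)=-\frac{\kappa}{u}+O(1).
\]
So $e(u)=c_0u^{-\kappa}\exp(O(u))$. The quotient $e(u)/\cE([\one,u]_y)$ is the product
of the numbers $E_p(p^{-u})=\exp(O(u\log p/p))$ over the $p\le y$ outside $S$.
\end{proof}

\section{The twisted series near the pole}
This section uses only the sieve axioms. Throughout it $y$ is large and
$\eps=1/\log y$. We begin with a single series $F_d$.

\begin{lem}\label{lem:Fd}
There are positive integers $K_1$ and $L$ such that for all $d\ge1$:
\begin{enumerate}
\item $|uF_d(1+u)|\ll d^{K_1\eps}\bigl(\eps F_d(1+\eps)+g(d)+d^{-2}\bigr)$ for
$|u|\le\eps$;
\item $\displaystyle \eps\sum_{d\mid n,\ n\ge d^L}a(n)n^{-1-\eps}\ll g(d)+d^{-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $r=\delta/3$ and $v=1-u/r$. For $|v|<1$ we have
\[
F_d(1+u)=\sum_{k\ge0}t_kv^k,\qquad
t_k=\sum_{d\mid n}\frac{a(n)}{n^{1+r}}\frac{(r\log n)^k}{k!}\ge0 .
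\]
By (A1) and Cauchy's estimate on $|v|=2$ we get $|t_k-g(d)/r|\le Ad^A2^{-k}$. Let
$k_d=\lceil3(A+2)\log d\rceil$, so that $d^A(2/3)^{k_d}\le d^{-2}$. Then for
$|v|\le4/3$ and $u\ne0$,
\begin{equation}\label{eq:taylor}
F_d(1+u)=\sum_{k<k_d}t_kv^k+\frac{g(d)v^{k_d}}{u}+O(d^{-2}).
\end{equation}
We may assume $\eps\le r/3$. Put $v_0=1-\eps/r$. If $|u|\le\eps$, then $|v|\le4/3$ and
$|v|\le e^{3\eps/r}v_0$. So the first sum in \eqref{eq:taylor} is at most
$e^{3\eps k_d/r}F_d(1+\eps)$ in absolute value, and $(1)$ follows.

Now take $u=\eps$ in \eqref{eq:taylor}. With $\lambda_n=(r-\eps)\log n$ we get
\[
\sum_{d\mid n}\frac{a(n)}{n^{1+\eps}}\sum_{k\ge k_d}e^{-\lambda_n}\frac{\lambda_n^k}{k!}
=\sum_{k\ge k_d}t_kv_0^k\le\frac{g(d)}{\eps}+O(d^{-2}).
\]
For $d=1$ the inner sum on the left equals $1$. Choose $L$ so that
$\lambda_n\ge\max(2k_d,8)$ whenever $d\ge2$ and $n\ge d^L$. For such $n$ the inner sum
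is at least $1/2$, by Chebyshev's inequality for the Poisson distribution. This
proves $(2)$.
\end{proof}

\begin{lem}\label{lem:sum}
Fix $K\ge1$ and let $0\le\theta\le2$. Let $\varphi\ge0$ be a multiplicative function
which vanishes on the powers of the primes $p>y$, and which satisfies
\[
\varphi(p)\le K(\theta+\eps\log p),\qquad\varphi(p^k)\le(3kp^{k\eps})^K .
\]
If $y$ is large in terms of $K$, then
$\sum_d\varphi(d)(g(d)+d^{-2})\ll_K(\log y)^{AK\theta}$.
\end{lem}
\begin{proof}
The sum $\sum\varphi(d)d^{-2}$ is bounded. By (A2) the sum $\sum\varphi(d)g(d)$ has one
factor for $S_0$, which is bounded by \eqref{eq:decay}, and one factor for each other
prime $p\le y$. If $K\eps\le\delta/4$, then by (A3) the factor at $p$ is at most
\[
1+\frac{AK(\theta+\eps\log p)}{p}+O_K(p^{-1-\delta/2}).
\]
Mertens' estimates now give the bound.
\end{proof}

\begin{prop}\label{prop:G}
There are $y_0$ and $C$ such that the following holds for $y\ge y_0$. Let
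$x=(x_p)_{p\le y}$ with $|x_p|\le1$. The series $\cF([x,u]_y)$ converges absolutely
for $\re u>0$, and
\[G_y(x,u)=u\,\cF([x,u]_y)\]
extends to $|u|\le1/\log y$ as a uniform limit of functions that are polynomial in
$x$ and holomorphic in $u$. We have
\[
G_y(x,0)=E_S((x_p)_{p\in S})\prod_{p\le y,\ p\notin S}E_p(x_p).
\]
If $|1-x_p|\le\theta\le2$ for all $p\le y$, then $G_y(x,u)\ll(\log y)^{C\theta}$ for
$|u|\le1/\log y$.
\end{prop}
\begin{proof}
Let $|u|\le\eps$. Define a multiplicative function $h$ by
\[h(p^k)=(x_pp^u)^k-(x_pp^u)^{k-1}\quad(p\le y),\qquad h(p^k)=0\quad(p>y).\]
For $X=[x,u]_y$ we have $X(n)=n^{-u}\sum_{d\mid n}h(d)$. So formally
\begin{equation}\label{eq:G}
G_y(x,u)=\sum_dh(d)\,uF_d(1+u).
\end{equation}
Define multiplicative functions $\varphi_1$ and $f$ by
\[
\varphi_1(p^k)=p^{kK_1\eps}\bigl(\theta p^{k\eps}+p^{k\eps}-p^{(k-1)\eps}\bigr),\qquad
f(p^k)=(1+k\theta)p^{k(K_1+1)\eps}
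\]
for $p\le y$, and by $\varphi_1(p^k)=0$, $f(p^k)=1$ for $p>y$. Then
$|h(d)|d^{K_1\eps}\le\varphi_1(d)$ and $\sum_{d\mid n}\varphi_1(d)\le f(n)$. By
Lemma~\ref{lem:Fd}(1), the terms of \eqref{eq:G} have a majorant, independent of $x$
and $u$, whose sum is
\begin{equation}\label{eq:major}
\ll\eps\sum_n\frac{a(n)f(n)}{n^{1+\eps}}+\sum_d\varphi_1(d)(g(d)+d^{-2}).
\end{equation}
The second sum is $\ll(\log y)^{C\theta}$ by Lemma~\ref{lem:sum}.

For the first sum we use an argument of Landreau \cite{Landreau}. Start from the
factorization of $n$ into primes, and merge two factors as long as there are two
which are at most $n^{1/(2L)}$. This writes $n$ as a product of at most $M=2L+1$
factors, each of which is a prime or is at most $n^{1/L}$. The function $f\ge1$ is
submultiplicative and is bounded on the primes. Put $\varphi_2=\mu*f^M$, which is
non-negative. Then
\[
f(n)\ll\max_{d\mid n,\ d^L\le n}f(d)^M\le\sum_{d\mid n,\ d^L\le n}\varphi_2(d).
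\]
By Lemma~\ref{lem:Fd}(2) the first term of \eqref{eq:major} is
$\ll\sum_d\varphi_2(d)(g(d)+d^{-2})$. Lemma~\ref{lem:sum} applies to $\varphi_2$, so this
is also $\ll(\log y)^{C\theta}$.

The case $\theta=2$ shows that \eqref{eq:G} converges uniformly. If $\re u>0$, the same
majorant applied to $F_d(1+\re u)$ shows that the double sum over $d$ and $n$
converges absolutely. This justifies \eqref{eq:G}. It also gives the absolute
convergence of $\cF([x,u]_y)$ for small $\re u>0$, and hence for all $\re u>0$.
Finally, with $P$ the set of primes up to $y$, we have
$G_y(x,0)=\sum_dh(d)g(d)=\sum_n\nu_P(n)x(n)=E_P(x)$.
\end{proof}

\section{From the half-plane to the polydisc}
In this section we assume that $F(s)\ne0$ for $\re s>1$. Fix $\xi=(\xi_p)_{p\in S}$
with $|\xi_p|=1$ and $E_S(\xi)\ne0$. For instance $\xi=\one$ is allowed. Constants may
now depend on $\xi$. For $\eps>0$ put
\[
\cD(\eps)=\{X:\ X_p=\xi_p\text{ for }p\in S,\ |X_p|\le p^{-\eps}\text{ for }p\notin S\},
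\qquad\cD=\bigcup_{\eps>0}\cD(\eps).
\]
By Proposition~\ref{prop:G} the series $\cF$ converges uniformly on $\cD(\eps)$. It is
therefore continuous there in the product topology, and for small $\eps$
\begin{equation}\label{eq:upper}
|\cF(X)|\le\cF([\one,\eps]_{y_0})\ll1/\eps\qquad(X\in\cD(\eps)).
\end{equation}
If $X,X'\in\cD(2\eps)$, then $(1-t)X+tX'\in\cD(\eps)$ for all $t$ in the ellipse
$|1-t|+|t|<2^\eps$. Let $\cP_y$ be the set of $x=(x_p)_{p\le y}$ with $x_p=\xi_p$ for
$p\in S$ and $|x_p|<1$ for $p\notin S$. For $x\in\cP_y$ and $\re u>0$ the point
$[x,u]_y$ lies in $\cD$.

The next lemma combines Bohr's method with a standard winding number argument
(compare \cite{Rudin}).

\begin{lem}\label{lem:nonzero}
The function $\cF$ has no zero in $\cD$.
\end{lem}
\begin{proof}
Let $|\chi_p|=1$ for all $p$. By Kronecker's theorem $\sum a(n)\chi(n)n^{-s}$ is a locally
uniform limit of vertical translates of $F$ on $\re s>1$. It is not identically zero,
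so by Hurwitz's theorem it has no zero there.

Let $\eta>0$ and $X\in\cD(\eta)$. Write $X^\eta$ for the point obtained from $X$ by
replacing $\xi_p$ with $\xi_pp^{-\eta}$ for $p\in S$. We claim that $\cF(X^\eta)\ne0$.
For each $p$ choose $b_p$, either an automorphism of the unit disc or a constant of
modulus $1$, with $b_p(0)=p^\eta X^\eta_p$. It is constant for $p\in S$. For $\sigma>1$
put
\[
\psi_\sigma(z)=\sum_na(n)n^{-\sigma}\prod_{p^k\|n}b_p(z)^k .
\]
This is continuous in $(\sigma,z)$ for $|z|\le1$ and holomorphic for $|z|<1$. By the
first paragraph it has no zero on $|z|=1$. So the number of its zeros in the disc
does not depend on $\sigma$. For large $\sigma$ the term $n=n_0$, which is constant in
$z$, dominates the sum of all the others. Hence there are no zeros, and
$\cF(X^\eta)=\psi_{1+\eta}(0)\ne0$.

Now let $X\in\cD$. Since $G_{y_0}(x,0)\ne0$ for $x\in\cP_{y_0}$, there is $X'\in\cD$ with
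$\cF(X')\ne0$. Choose $\eps$ with $X,X'\in\cD(2\eps)$ and put $X_t=(1-t)X+tX'$. On the
ellipse above, $\cF(X_t)$ is the uniform limit as $\eta\to0$ of the zero-free functions
$\cF(X_t^\eta)$. It is non-zero at $t=1$. By Hurwitz's theorem it is non-zero at $t=0$.
\end{proof}

\begin{lem}\label{lem:one}
Let $G$ be holomorphic on $|w|<1$, with $G(0)=1$ and $|G|\le e^J$. If $G$ has no zero
with $\re w>0$, then $\log|G(w)|\ge-4Jw$ for $0\le w\le1/2$.
\end{lem}
\begin{proof}
Write $G$ as a Blaschke product times a function $G_1$ without zeros. Then
$|G_1|\le e^J$ and $|G_1(0)|\ge1$. A zero $\rho$ of $G$ has $\re\rho\le0$, so for $w\ge0$,
\[
|w-\rho|^2-|\rho|^2|1-\bar\rho w|^2=w^2(1-|\rho|^4)-2w(1-|\rho|^2)\re\rho\ge0 .
\]
Thus each Blaschke factor is at least as large in modulus at $w$ as at $0$. Harnack's
inequality for $J-\log|G_1|$ now gives
\[
\log|G(w)|\ge\log\left|\frac{G_1(w)}{G_1(0)}\right|
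\ge-\frac{2w}{1-w}\bigl(J-\log|G_1(0)|\bigr)\ge-4Jw. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}
There is $C_1$ such that for large $y$, all $x\in\cP_y$ and $0<w\le1/2$,
\[
\log\left|\frac{G_y(x,w/\log y)}{G_y(x,0)}\right|\ge-C_1w\log\log y .
\]
\end{cor}
\begin{proof}
We have $|G_y(x,0)|\ge|E_S(\xi)|\prod_{p\le y,\,p\notin S}(1-2g(p))\ge(\log y)^{-O(1)}$.
By Proposition~\ref{prop:G} the quotient is at most $(\log y)^{O(1)}$ in modulus for
$|w|<1$. By Lemma~\ref{lem:nonzero} it has no zero with $\re w>0$. So
Lemma~\ref{lem:one} applies with $J\ll\log\log y$.
\end{proof}

This already bounds the dimension.

\begin{prop}\label{prop:kappa}
We have $\kappa\le1$.
\end{prop}
\begin{proof}
Take $\xi=\one$. Let $y$ be large, $j=\log\log y$ and $u=j^{-2}/\log y$. For $|z|<1$ let
$x^z\in\cP_y$ have $x^z_p=z$ for all $p\notin S$. By Corollary~\ref{cor:lower},
\[
V(z)=\log\left|\frac{G_y(x^z,u)}{G_y(x^z,0)}\right|+\frac{C_1}{j}
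\]
is a non-negative harmonic function on the unit disc.

Let $z=1-1/j$. Then $G_y(x^z,0)\gg1$ by \eqref{eq:Ep}. By Proposition~\ref{prop:G} with
$\theta=1/j$, the function $G_y(x^z,\cdot)$ is $O(1)$ on the disc of radius $1/\log y$.
So Schwarz's lemma gives $G_y(x^z,u)/G_y(x^z,0)=1+O(j^{-2})$, and $V(z)\ll1/j$. By
Harnack's inequality $V(0)\le2jV(z)\ll1$. Hence
\[
G_y(x^0,u)\ll G_y(x^0,0)=\prod_{p\le y,\ p\notin S}(1-g(p))\ll(\log y)^{-\kappa}.
\]
On the other hand $\cF([x^0,u]_y)$ is a sum of non-negative terms, one of which is
$a(n_0)/n_0$. So $G_y(x^0,u)\gg u$, and $(\log y)^{\kappa-1}\ll j^2$.
\end{proof}

\subsection{Comparison with the Euler product}
Define on $\cD$
\[
H(X)=\frac{c_0\,\cF(X)}{E_S(\xi)\,\cE(X)},\qquad U(X)=\log|H(X)| .
\]
We call a real function on $\cD$ \emph{pluriharmonic} if it is harmonic on every disc
which lies in a complex affine line and is contained in some $\cD(\eps)$. By
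Lemma~\ref{lem:nonzero} the function $U$ is pluriharmonic. The formula for $G_y(x,0)$
gives, for $x\in\cP_y$,
\begin{equation}\label{eq:H}
H([x,u]_y)=\frac{G_y(x,u)}{G_y(x,0)}\,R_y(u),\qquad
R_y(u)=\frac{c_0}{u\,\cE([\one,u]_y)} .
\end{equation}
The factor $R_y$ does not depend on $x$. By Lemma~\ref{lem:E}(2),
\begin{equation}\label{eq:R}
R_y(u)=u^{\kappa-1}\exp(O(u\log y))\qquad(0<u\le1/\log y).
\end{equation}

\begin{cor}\label{cor:U}
There is $C_2$ such that for all small $\eps$, with $y=e^{1/\eps}$:
\begin{enumerate}
\item $U\le C_2\log(1/\eps)$ on $\cD(\eps)$;
\item $U([x,w\eps]_y)\ge(1-\kappa-C_2w)\log(1/\eps)$ for $x\in\cP_y$ and $0<w\le1/2$.
\end{enumerate}
\end{cor}
\begin{proof}
Part $(1)$ follows from \eqref{eq:upper} and Lemma~\ref{lem:E}(1). Part $(2)$ follows from
\eqref{eq:H}, \eqref{eq:R}, Corollary~\ref{cor:lower} and $\kappa\le1$.
\end{proof}

\section{Series without zeros}\label{sec:main}
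We first prove a minimum principle on $\cD$. Its hypothesis $(2)$ bounds the function
from below only near the boundary points where all but finitely many coordinates
equal $1$.

\begin{prop}\label{prop:min}
Let $W$ be pluriharmonic on $\cD$. Suppose that there is $C>0$ such that for all small
$\eps$, with $y=e^{1/\eps}$:
\begin{enumerate}
\item $W\le C\log(1/\eps)$ on $\cD(\eps)$;
\item $W([x,w\eps]_y)\ge-Cw\log(1/\eps)$ for $x\in\cP_y$ and $0<w\le1/2$.
\end{enumerate}
Then $W\ge0$ on $\cD$.
\end{prop}
\begin{proof}
Let $X\in\cD(\eps)$, $x=(X_p)_{p\le y}$ and $0<w\le1/2$. Put $\eps'=w\eps/2$. Consider the
two discs which have the coordinates $x$ at the primes $p\le y$, and which at the
primes $p>y$ have the coordinates
\[
tX_p\quad(|t|<e^{3/4})\qquad\text{and}\qquad tp^{-w\eps}\quad(|t|<e^{w/2})
\]
respectively. Both lie in $\cD(\eps')$, because $y^{\eps-\eps'}\ge e^{3/4}$ and
$y^{w\eps-\eps'}=e^{w/2}$. They have the same center, and at $t=1$ they pass through
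$X$ and $[x,w\eps]_y$. Let $V$ be pluriharmonic and non-negative on $\cD(\eps')$. We
apply Harnack's inequality on both discs. Since $\tanh(3/8)\tanh(w/4)\ge w/15$, we get
\begin{equation}\label{eq:harnack}
\frac{w}{15}V([x,w\eps]_y)\le V(X)\le\frac{15}{w}V([x,w\eps]_y).
\end{equation}

Put $B(\eps)=\sup_{\cD(\eps)}(-W)$. We use the upper bound in \eqref{eq:harnack} with
$w=1/2$ and $V=C\log(4/\eps)-W$. By $(2)$ it gives $B(\eps)\ll\log(1/\eps)$ whenever
$B(\eps)>0$. After enlarging $C$ we may therefore assume that
\begin{equation}\label{eq:apriori}
B(\eps)\le C\log(1/\eps)
\end{equation}
for all small $\eps$. Next we use the lower bound in \eqref{eq:harnack} with
$V=B(\eps')+W$, and take the infimum over $X\in\cD(\eps)$. This gives
\begin{equation}\label{eq:step}
B(\eps')-B(\eps)\ge\frac{w}{15}\bigl(B(\eps')-Cw\log(1/\eps)\bigr).
\end{equation}

Suppose that $W$ takes a negative value. Then $B(\eps_1)>0$ for some small $\eps_1$.
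Define recursively
\[
J_i=\log(1/\eps_i),\qquad B_i=B(\eps_i),\qquad w_i=\frac{B_i}{2CJ_i},\qquad
\eps_{i+1}=\frac{w_i\eps_i}{2}.
\]
The sequence $B_i$ is non-decreasing, and $0<w_i\le1/2$ by \eqref{eq:apriori}. By
\eqref{eq:step},
\[
B_{i+1}-B_i\ge\frac{w_i}{15}\Bigl(B_{i+1}-\frac{B_i}{2}\Bigr)
\ge\frac{B_iB_{i+1}}{60CJ_i}.
\]
Dividing by $B_iB_{i+1}$ and summing over $i$, we find that
\[
\sum_{i\ge1}\frac1{J_i}\le\frac{60C}{B_1}.
\]
However, $J_{i+1}-J_i=\log(4CJ_i/B_i)\ll\log J_i$. Hence $J_i\ll i\log J_i$, and so
$J_i\ll i\log(i+1)$. The series $\sum1/J_i$ therefore diverges, which is a contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $a$ be a sieve sequence, and suppose that $F(s)=\sum a(n)n^{-s}$ has no zero with
$\re s>1$. Then $\kappa=1$, and there is a constant $c_1>0$ such that
\begin{equation}\label{eq:main}
F(s)=c_1\,E_S\bigl((p^{1-s})_{p\in S}\bigr)
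\prod_{p\notin S}\ \sum_{k\ge0}\frac{g(p^k)-g(p^{k+1})}{1-g(p)}\,p^{k(1-s)} .
\end{equation}
If $g$ is multiplicative, then $F(s)=a(n_0)n_0^{-s}\sum b(n)n^{-s}$ with a multiplicative
function $b$.
\end{thm}
\begin{proof}
Fix $\xi$ as in the previous section. By Proposition~\ref{prop:kappa} we have
$\kappa\le1$. If $\kappa<1$, then by Corollary~\ref{cor:U} the function $U-m$ satisfies
the hypotheses of Proposition~\ref{prop:min} for every constant $m>0$. This would give
$U\ge m$ for all $m$, which is impossible. So $\kappa=1$, and the same proposition shows
that $U\ge0$ on $\cD$.

Next we show that $U=0$. Fix $y\ge y_0$ and let $x\in\cP_y$. The function $H([x,u]_y)$ is
holomorphic and has no zero on $\re u>0$. By \eqref{eq:H} and \eqref{eq:R} it is
$1+O_y(u)$ as $u\to0^+$. Let $\phi_x(u)$ be its logarithm which tends to $0$ as
$u\to0^+$. Then $\re\phi_x\ge0$, and for small real $u>0$, uniformly in $x\in\cP_y$,
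\begin{equation}\label{eq:phi}
\phi_x(u)=uD_y(x)+\log R_y(u)+O_y(u^2),\qquad
D_y(x)=\frac{\partial_uG_y(x,0)}{G_y(x,0)} .
\end{equation}

We claim that $\phi_x(u)/u$ has a real limit $\beta_y(x)$ as $u\to0^+$. If $\re\phi_x$
vanishes somewhere, then $\phi_x=0$ and the claim is clear. Otherwise $1/\phi_x$ has
positive real part on the half-plane. By the Herglotz representation, $u/\phi_x(u)$
tends to the mass at $0$ of the representing measure, which is a real number. This
number is non-zero because $\phi_x(u)=O_y(u)$. This proves the claim.

Since $\log R_y(u)$ is real, \eqref{eq:phi} now shows that $D_y(x)$ is real for every
$x\in\cP_y$. But $D_y$ is holomorphic on the polydisc $\cP_y$. So it is constant, and
$\beta_y(x)=\beta_y$ does not depend on $x$. In \eqref{eq:phi} we may take $x_p=p^{-u}$
for $p\notin S$. Then $[x,u]_y$ is a point $Y^u\in\cD$ which does not depend on $y$, and
we get $\beta_y=\lim_{u\to0^+}U(Y^u)/u$. So $\beta_y=\beta$ does not depend on $y$ either.

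By Harnack's inequality in the half-plane, $\re\phi_x(u)/u$ is non-increasing for $u>0$.
Hence
\[
0\le U([x,u]_y)\le\beta u\qquad\text{for all }y\ge y_0,\ x\in\cP_y,\ u>0 .
\]
Given $X\in\cD$ and $u>0$, take $x=(X_p)_{p\le y}$ and let $y\to\infty$. Then $[x,u]_y$
tends to $X$ inside a fixed $\cD(\eps)$, so $U(X)\le\beta u$. As $u$ is arbitrary,
$U(X)=0$.

Thus $|H|=1$ on $\cD$. Any two points of $\cD$ are joined by an ellipse on which $H$ is
holomorphic, so $H$ is constant. By \eqref{eq:H} and \eqref{eq:R} the constant is $1$. We
have shown that
\[
c_0\,\cF(X)=E_S((X_p)_{p\in S})\,\cE(X)
\]
if $|X_p|\le p^{-\eps}$ outside $S$ and $(X_p)_{p\in S}$ is a point of the torus where
$E_S\ne0$. Such points are dense in the torus, since $E_S$ is real analytic there and
$E_S(\one)=1$. By continuity and the maximum principle the identity holds whenever
$|X_p|\le1$ for $p\in S$. Putting $X_p=p^{1-s}$ gives \eqref{eq:main}. If $g$ is
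multiplicative then $E_S=\prod_{p\in S}E_p$, and the last assertion follows.
\end{proof}

Let a Dirichlet series have abscissa of absolute convergence $\alpha$. We say that it
has \emph{many zeros} if there is $\eta>0$ such that for all large $T$ it has $\gg T$
zeros with $\re s>\alpha+\eta$ and $|\im s|\le T$. By almost periodicity and Rouch\'e's
theorem, one zero with $\re s>\alpha$ is enough for this.

\begin{cor}\label{cor:many}
Let $a$ be a sieve sequence.
\begin{enumerate}
\item If $\kappa\ne1$ or if \eqref{eq:main} fails, then $F$ has many zeros.
\item Suppose that $g(p)=1/p$ for all large $p$. If $\sum a(n)\chi(n)n^{-s}$ is unbounded
as $s\to1^+$ for some non-principal Dirichlet character $\chi$, then $F$ has many zeros.
\end{enumerate}
\end{cor}
\begin{proof}
Part $(1)$ restates the theorem. For $(2)$, suppose that \eqref{eq:main} holds. Then the
twisted series is a bounded factor times
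$\prod_{p\notin S}(1+\chi(p)p^{-s}+O(p^{-1-\delta}))$. It is therefore
$O(|L(s,\chi)|)=O(1)$ as $s\to1^+$.
\end{proof}

\begin{remark}
Axiom {\rm (A2)} cannot be omitted. The sequence $a(n)=1+\sum_{p\mid n}1/p$ satisfies
{\rm (A1)} and {\rm (A3)}, and its Dirichlet series $\zeta(s)(1+\sum_pp^{-s-1})$ has no zero
with $\re s>1$. But $a(1)=1$ and $a(pq)\ne a(p)a(q)$ for all distinct primes $p,q$.
\end{remark}

\begin{remark}
The proof needs the pole at $s=1$. It says nothing about entire series such as
$\sum c(n)n^{-s}$ for a cusp form of half-integral weight. It also gives no explicit
value of $\eta$.
\end{remark}

\section{Series with many zeros}
\subsection{Rankin--Selberg series of half-integral weight}
Let $k\ge2$ and $4\mid N$. Let
\[f(z)=\sum_{n\ge1}c(n)n^{k/2-1/4}e^{2\pi inz}\in S_{k+1/2}(\Gamma_0(N))\]
be a non-zero eigenform of $T_{p^2}$ for all $p\nmid N$, with eigenvalues
$p^{k-1/2}\lambda_p$. We recall the following facts from Shimura \cite{Shimura}.

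For $p\nmid N$ we have $T_{p^2}f=p^{k-3/2}\sum_i f|\gamma_i$, where the $\gamma_i$ represent
the $p^2+p$ cosets in one double coset. Among the forms $f|\gamma_i$ are
$\omega\kro{b}{p}f(z+b/p)$ for $0<b<p$, where $\omega$ is a root of unity that depends
only on $p$ and $k$. On coefficients, with $\chi_p(n)=\kro{(-1)^kn}{p}$,
\begin{equation}\label{eq:hecke}
c(p^2n)+\chi_p(n)p^{-1/2}c(n)+c(n/p^2)=\lambda_pc(n)
\end{equation}
(see \cite[Theorem 1.7]{Shimura} and its proof). By the main theorem of \cite{Shimura},
the eigenvalues of $T_{p^2}$, and those of $U_{p^2}$ for $p\mid N$, are eigenvalues of
$T_p$ and $U_p$ on cusp forms of weight $2k$. So by Deligne's bound \cite{Deligne} we have
$\lambda_p\in[-2,2]$, and the eigenvalues of $U_{p^2}$ have modulus at most $p^{k-1/2}$.
Also $\sum_p\lambda_p^2/p=\infty$, by Rankin--Selberg theory in weight $2k$.

Put $a(n)=|c(n)|^2$ and
\[
f_d(z)=\frac1d\sum_{b\bmod d}f(z+b/d).
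\]
This is the part of the Fourier series of $f$ with $d\mid n$. It lies in
$S_{k+1/2}(\Gamma_0(Nd^2))$ by \cite[Propositions 1.3 and 1.5]{Shimura}. We divide the
Petersson product by the covolume, so that it does not depend on the group. If
$h_1,h_2$ are cusp forms of weight $k+1/2$ on some $\Gamma_1(N')$ with normalized
coefficients $c_1,c_2$, then by the Rankin--Selberg method
\begin{equation}\label{eq:RS}
\lim_{s\to1^+}(s-1)\sum_nc_1(n)\overline{c_2(n)}n^{-s}=C_k\langle h_1,h_2\rangle,
\end{equation}
where $C_k>0$ depends only on $k$.

\begin{lem}\label{lem:A1}
The sequence $a$ satisfies {\rm (A1)} with $g(d)=\langle f_d,f_d\rangle/\langle f,f\rangle$.
\end{lem}
\begin{proof}
Let $Q=Nd^2$, and let $\mathrm{E}(z,s)$ be the Eisenstein series of $\SL_2(\Z)$. The
Eisenstein series of $\Gamma_0(Q)$ at $\infty$ is
\[
\mathrm{E}_Q(z,s)=Q^{-s}\prod_{p\mid Q}(1-p^{-2s})^{-1}\sum_{e\mid Q}\mu(e)e^{-s}\mathrm{E}(Qz/e,s).
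\]
Unfolding gives
\[
\frac{\Gamma(s+k-1/2)}{(4\pi)^{s+k-1/2}}F_d(s)
=\int_{\Gamma_0(Q)\backslash\Hup}(\im z)^{k+1/2}|f_d(z)|^2\mathrm{E}_Q(z,s)\,d\mu(z).
\]
Put $\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\im\gamma z$. An integral matrix of determinant $m>0$
changes $\hgt$ by a factor between $1/m$ and $m$. We have
$(\im z)^{k+1/2}|f(z)|^2\ll\hgt(z)^{-2}$, and $(s-1)\mathrm{E}(z,s)\ll\hgt(z)^2$ for
$|s-1|\le1/4$. So on this disc $(s-1)$ times the integrand is $\ll d^{O(1)}$, and so is
the volume of the domain. Hence $(s-1)F_d(s)$ is holomorphic and $\ll d^{O(1)}$ there.
Its value at $s=1$ is given by \eqref{eq:RS}.
\end{proof}

\begin{prop}\label{prop:local}
The sequence $a$ is a sieve sequence, with $S_0$ the set of prime divisors of $N$. For
$p\nmid N$ we have $g(p)=1/p$ and
\begin{equation}\label{eq:bias}
\lim_{s\to1^+}\frac{1}{F(s)}\Bigl|\sum_na(n)\kro{n}{p}n^{-s}\Bigr|
=\frac{(p-1)|\lambda_p|}{(p+1)\sqrt p}.
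\end{equation}
\end{prop}
\begin{proof}
Let $p\nmid Nd$. If $f_d=0$, both sides of (A2) vanish. So let $f_d\ne0$, and for a
periodic function $\psi$ put
\[
\M[\psi]=\lim_{s\to1^+}\frac1{F_d(s)}\sum_{d\mid n}a(n)\psi(n)n^{-s}.
\]
The limit exists by \eqref{eq:RS}. By \eqref{eq:hecke} the form $f_d$ is an eigenform of
$T_{p^2}$ at level $Nd^2$, with the same eigenvalue as $f$. The products
$\langle f_d|\gamma_i,f_d\rangle$ are all equal, because the $\gamma_i$ lie in one double
coset. So each of them equals $\frac{\lambda_p}{p+1}\langle f_d,f_d\rangle$. By
\eqref{eq:RS} this means that
\[
\M[e^{2\pi ibn/p}]=\overline{\omega}\kro{b}{p}\frac{\lambda_p}{p+1}\qquad(0<b<p).
\]
By Fourier inversion modulo $p$ we obtain $\M[p\mid n]=1/p$ and \eqref{eq:bias}. We also
see that the numbers $m_\pm=\M[\chi_p(n)=\pm1]$ do not depend on $d$.

Define $u_i$ by $u_{-1}=0$, $u_0=1$ and $u_{i+1}=\lambda_pu_i-u_{i-1}$. Then
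$|u_i|\le i+1$. For $p^2\nmid n$, \eqref{eq:hecke} gives
$c(p^{2i}n)=(u_i-\chi_p(n)p^{-1/2}u_{i-1})c(n)$. So with $m_0=\M[p\,\|\,n]$,
\[
\M[p^{2i}\|\,n]=p^{-2i}\sum_\pm m_\pm(u_i\mp p^{-1/2}u_{i-1})^2,\qquad
\M[p^{2i+1}\|\,n]=p^{-2i}u_i^2m_0,
\]
and
\begin{equation}\label{eq:tail}
\M[p^{2I}\mid n]\le\sum_{i\ge I}(2i+1)^2p^{-2i}.
\end{equation}
By \eqref{eq:tail} the numbers $\M[p^j\|\,n]$ add up to $1$. This determines $m_0$ in
terms of $m_\pm$ and $\lambda_p$. Hence $\M[p^j\mid n]=g(dp^j)/g(d)$ does not depend on
$d$, which is (A2).

For $p\nmid N$ the bound in (A3) follows from $g(p)=1/p$ and \eqref{eq:tail}, with any
$\delta\le1/4$. Let $p\mid N$. The form $p^{-i(k-1/2)}U_{p^2}^if$ has normalized
coefficients $c(p^{2i}n)$. Its norm is $\ll(i+1)^{O(1)}$, by the bound for the eigenvalues
of $U_{p^2}$ on the finite-dimensional space $S_{k+1/2}(\Gamma_0(N))$. So
$g(p^{2i})\ll(i+1)^{O(1)}p^{-2i}$ by \eqref{eq:RS}. Thus (A3) holds with $\kappa=1$.
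\end{proof}

\begin{thm}\label{thm:half}
Let $k\ge2$ and let $f\in S_{k+1/2}(\Gamma_0(N))$ be a non-zero eigenform of $T_{p^2}$ for
all $p\nmid N$. Then $\sum|c(n)|^2n^{-s}$ has many zeros in $\re s>1$.
\end{thm}
\begin{proof}
Choose $p\nmid N$ with $\lambda_p\ne0$. By \eqref{eq:bias}, Corollary~\ref{cor:many}(2)
applies with $\chi=\kro{\cdot}{p}$.
\end{proof}

\begin{remark}
Let $N=4$ and let $f$ be in the plus space. By Kohnen and Zagier \cite{K-Z}, for
fundamental discriminants $D$ of sign $(-1)^k$ the number $|c(|D|)|^2$ is a constant
multiple of the central $L$-value of the twist by $D$ of the Shimura lift of $f$. So the
theorem applies to a generating series of these central values.
\end{remark}

\subsection{Cubic fields}
Fix a sign and let $a(n)$ be the number of isomorphism classes of cubic fields of
discriminant $\pm n$. We use the following consequence of a theorem of Taniguchi and
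Thorne \cite[Theorem 1.3]{T-T}. Let $q$ be square-free and prime to $6$. Prescribe the
splitting type of $K$ at each $p\mid q$, and the algebras $K\otimes\Q_2$ and
$K\otimes\Q_3$. The number of such fields with $0<\pm\mathrm{disc}\,K\le x$ is
\[
c^\pm x\prod_{p\mid6q}\sigma_p+O(q^{A}x^{5/6})
\]
for absolute constants $c^\pm>0$ and $A$. Here $\sigma_p>0$ depends only on the condition
at $p$, and for each $p$ these numbers add up to $1$. For $p>3$ the unramified,
partially ramified and totally ramified types have total weights proportional to $1$,
$1/p$ and $1/p^2$.

\begin{thm}\label{thm:cubic}
The series $\sum_K|\mathrm{disc}\,K|^{-s}$, taken over the totally real cubic fields or
over the complex cubic fields, has many zeros in $\re s>1$.
\end{thm}
\begin{proof}
For $p>3$ the three types above are those in which the exponent of $p$ in the
discriminant is $0$, $1$ and $2$. The exponents of $2$ and $3$ are bounded. So by
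Lemma~\ref{lem:count} the sequence $a$ is a sieve sequence, with $g$ multiplicative and
$g(p)<1$ for all $p$. The right side of \eqref{eq:main} then has a non-zero coefficient
at $n=1$. But $a(1)=0$ by Minkowski's theorem.
\end{proof}

\subsection{Positive definite forms}
Let $\Phi\in\Z[x_1,\dots,x_r]$ be a positive definite form of degree $m$ in $r\ge2$
variables, without repeated factors. Its zeta function
\[Z_\Phi(s)=\sum_{x\in\Z^r\setminus\{0\}}\Phi(x)^{-s}\]
has abscissa of convergence $r/m$.

\begin{thm}\label{thm:forms}
If $Z_\Phi$ has no zero with $\re s>r/m$, then $\Phi$ is irreducible over $\Q$ and $Z_\Phi$
is an Euler product, up to a factor $cn_0^{-s}$. If $m>r$, or if $m=2$ and $r$ is odd,
then $Z_\Phi$ has many zeros in $\re s>r/m$.
\end{thm}
\begin{proof}
Let $g(d)$ be the proportion of the $x\bmod d$ with $d\mid\Phi(x)$. It is multiplicative.
Let $V$ be the volume of $\{\Phi\le1\}$. Each class modulo $d$ contains
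$Vd^{-r}T^{r/m}+O(T^{(r-1)/m})$ points with $\Phi(x)\le T$, for $T\ge1$. So
Lemma~\ref{lem:count} applies with $\alpha=r/m$.

We check (A3). By the theorem of Lang and Weil \cite{L-W},
$g(p)=n_p/p+O(p^{-3/2})$, where $n_p$ is the number of absolutely irreducible factors of
$\Phi\bmod p$ that are defined over $\mathbb{F}_p$. Each irreducible factor of $\Phi$ over
$\Q$ contributes to $n_p$ the number of primes of degree one above $p$ in a fixed number
field, for all large $p$. By the prime ideal theorem the second part of (A3) holds, and
$\kappa$ is the number of irreducible factors of $\Phi$ over $\Q$. The singular locus of
$\Phi=0$ has dimension at most $r-2$, so $g(p^2)\ll p^{-2}$ by Hensel's lemma. The
coefficient of $x_1^m$ in $\Phi$ is non-zero. So if $p^k\mid\Phi(x)$, then $x_1$ is within
$p$-adic distance $O(p^{-k/m})$ of one of the $m$ roots of $\Phi(\cdot,x_2,\dots,x_r)$, and
$g(p^k)\ll p^{-k/m}$. These bounds give the first part of (A3).

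The first assertion now follows from Theorem~\ref{thm:main}. Suppose that $m>r$ and that
\eqref{eq:main} holds. Then $\Phi$ represents $n_0p$ for every large $p$ with $n_p\ge1$,
since $g(p)>g(p^2)$ for these primes. They have positive density. But $\Phi$ takes only
$O(T^{r/m})$ values up to $T$, a contradiction.

Finally let $m=2$ and let $r$ be odd. For every large $p$ the congruence
$\Phi(x)\equiv b\pmod p$ has $p^{r-1}\pm\kro{b}{p}p^{(r-1)/2}$ solutions, with a sign that
does not depend on $b$. So $g(p)=1/p$, and $\kro{\Phi(x)}{p}$ has non-zero mean over
$x\bmod p$. By the count of points in residue classes, the twist of $Z_\Phi$ by
$\kro{\cdot}{p}$ has a pole at $r/2$. Corollary~\ref{cor:many}(2) completes the proof.
\end{proof}

Our last example has no bias in any arithmetic progression.

\begin{ex}
Let $a(n)=1$ if the sum $s_2(n)$ of the binary digits of $n$ is even, and $a(n)=0$
otherwise. Gelfond \cite{Gelfond} proved that
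\[\sum_{n\le x}(-1)^{s_2(n)}e^{2\pi in\theta}\ll x^{\log3/\log4}\]
uniformly in $\theta$. Hence $\sum_{n\le x,\,d\mid n}a(n)=x/(2d)+O(x^{\log3/\log4})$, and $a$
is a sieve sequence with $g(d)=1/d$. The right side of \eqref{eq:main} is a multiple of
$\zeta(s)$, so \eqref{eq:main} fails. Therefore
\[3^{-s}+5^{-s}+6^{-s}+9^{-s}+10^{-s}+12^{-s}+15^{-s}+\cdots\]
has many zeros in $\re s>1$.
\end{ex}

\end{document}
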